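\documentclass[preprint,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Universality classes of holographic quantum phase transitions and butterfly velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we derive the critical behavior at the quantum phase transitions (QPTs) of an Einstein-Maxwell-dilaton-axions (EMDA) model, which have so far been explored numerically. There are two universality classes, selected by the coupling $\gamma$. For $\gamma>-1/3$, the Einstein equations reduce to the Kosterlitz-Thouless equations. At the quantum critical point (QCP) the DC conductivity grows as $\ln^2T$ and the butterfly velocity behaves as $v_B\propto T\ln^2T$. For $-1<\gamma<-1/3$, we identify the bifurcating solution as a hairy AdS$_2\times\mathbb{R}^2$ with logarithmically running anisotropy. It has an exact crossover exponent, a finite conductivity and $v_B\propto T\sqrt{|\ln T|}$. In both classes we obtain the critical amplitudes and the scaling function of $v_B$ in closed form. As $T\to0$, $v_B$ itself has a local maximum at the QCP in both classes. This corrects the conjecture that the mechanism of the QPT decides whether $v_B$ or its derivative is extremal there.
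\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A continuous quantum phase transition (QPT) is characterized by its critical fixed point and by the scaling laws around it \cite{Sachdev}. Holography turns the search for these data into a problem in classical gravity \cite{HLS}. A well-studied example is the metal-insulator transition (MIT) induced by a lattice \cite{DH,DG1,DG2}. Donos and Hartnoll \cite{DH} described two ways in which it can happen. Either the lattice operator becomes relevant at the infrared (IR) fixed point of the metal, or the renormalization group (RG) flow bifurcates at an unstable fixed point. They also argued that the first kind of transition is of infinite order.

The butterfly velocity $v_B$ has been proposed as a probe of such transitions \cite{LLW,BPPS}. Fu et al.~\cite{Fu} tested this numerically in the Einstein-Maxwell-dilaton-axions (EMDA) model of \cite{DG2}, where they found both kinds of transition as well as a transition between two metals. They conjectured that $v_B$ itself peaks at the quantum critical point (QCP) when the flow bifurcates, whereas $\partial_kv_B$ does so when the IR geometry becomes unstable. The bifurcating solution was not identified. Later studies of QPTs in this model and its extensions are also numerical \cite{Gong,Yang}.

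The closest analytic results concern other regimes. Inside the metal, a lattice mode with IR exponent $\delta>0$ gives a resistivity $T^{2\delta}$ \cite{HH}. Blake and Donos \cite{BD} showed that it gives $v_B\sim T^{1-\delta}$ if $\delta<1/2$. Both results treat the lattice as a small perturbation with fixed $\delta$, and this fails at the QCP. Ling and Xian \cite{LX} showed that a relevant coupling lowers $v_B$ at second order around AdS and Lifshitz fixed points. Their expansion starts from a finite $v_B$, which an exact AdS$_2\times\mathbb{R}^2$ does not have.

In this paper, we solve the critical region of the EMDA model in the low-temperature limit. For $\gamma>-1/3$ the backreaction of the lattice makes $\delta$ run, and the flow is that of Kosterlitz \cite{Kosterlitz}. This mechanism differs from the known holographic Berezinskii-Kosterlitz-Thouless transitions, which occur at the Breitenlohner-Freedman (BF) bound \cite{KLSS,JKST}. For $-1<\gamma<-1/3$ we find the bifurcating solution and its exponent. The main results are the scaling laws \eqref{resII} and \eqref{resI}. To our knowledge they are new. They require a nondegeneracy condition, which we establish at all but isolated points of the critical lines and, for $\gamma<-1/3$, for all but a discrete set of $\gamma$.

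Section \ref{sec2} writes the background equations as an autonomous system and lists its AdS$_2$ fixed points. Section \ref{sec3} describes the critical lines. The scaling laws are derived in section \ref{sec4} and compared with the conjecture of \cite{Fu} in section \ref{sec5}. We conclude in section \ref{sec6}. The appendices contain the equations of motion, the construction of the cold black holes, and the proofs of existence and nondegeneracy.

\section{Holographic background}\label{sec2}

The model is \cite{DG2}
\begin{equation}\label{action}
S_{\rm bulk}=\int d^4x\sqrt{-g}\Big[R+6\cosh\psi-\frac32\big[(\partial\psi)^2+4\sinh^2\psi\,(\partial\chi)^2\big]-\frac Z4F^2\Big],
\end{equation}
with $Z=\cosh^{\gamma/3}(3\psi)$ and $\gamma>-1$. We study solutions of the form
\begin{equation}\label{ansatz}
ds^2=-Udt^2+\frac{dr^2}{U}+e^{2V_1}dx^2+e^{2V_2}dy^2,\qquad A=A_t\,dt,\qquad \chi=\hat kx,
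\end{equation}
where $U,V_1,V_2,A_t,\psi$ depend on $r$. At the boundary $U\simeq e^{2V_i}\simeq r^2$, $\psi\simeq\hat\lambda/r$ and $A_t\to\mu$. Let $\cA=e^{V_1+V_2}$, so that the charge density is $\hat\rho=Z\cA A_t'$. The quantities $T,\lambda,k,\rho$ are $\hat T,\hat\lambda,\hat k,\hat\rho$ in units of $\mu$. We define
\begin{gather}
X=\hat k^2e^{-2V_1},\qquad W=3\cosh\psi,\qquad P=\frac{\hat\rho^2}{4Z\cA^2},\qquad G=6X\sinh^2\psi,\nonumber\\
f=-2\sinh\psi+2X\sinh2\psi-\tfrac{2\gamma}{3}P\tanh3\psi .
\end{gather}
With $\tau=\frac12\ln U$, the field equations give (Appendix \ref{appA})
\begin{gather}
\Box V_1=W-P-G,\qquad \Box V_2=W-P,\qquad \Box\tau=W+P,\qquad \Box\psi=f,\label{eom}\\
(\ln\cA)''=-V_1'^2-V_2'^2-\tfrac32\psi'^2.\label{ray}
\end{gather}

A regular horizon is specified by the values $\psi_h$, $X_h$ and
\begin{equation}
\epsilon\equiv(2W-2P-G)\big|_{r_h}=4\pi\hat T\,(\ln\cA)'\big|_{r_h}.
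\end{equation}
The horizon formulas for the butterfly velocity \cite{BDS} and the DC conductivity \cite{DG2} along $x$ become\footnote{We use $v_B^2=2\pi\hat Te^{-2V_1}/(\ln\cA)'$, which equals $3/4$ for AdS-Schwarzschild. The $v_B$ of \cite{Fu} is smaller by a factor $\sqrt2$, which does not affect the position of any extremum.}
\begin{equation}\label{obs}
v_B^2=\frac{8\pi^2T^2X_h}{k^2\,\epsilon},\qquad
\sigma=\frac{\rho}{2k^2}\sqrt{\frac ZP}\Big(X+\frac{P}{3\sinh^2\psi}\Big)\Big|_{r_h}.
\end{equation}

Since $\Box\tau>0$, $\tau$ increases monotonically towards the boundary, and we use it as the RG scale. Let a dot denote $d/d\tau$ and put $w=4U/U'^2$, $p=\dot\psi$, $b=\frac12(\dot V_2-\dot V_1)$, $S=\dot V_1+\dot V_2$ and $m=w(W+P)$. Then
\begin{align}
\dot\psi&=p, & \dot p&=wf-mp,\nonumber\\
\dot X&=(2b-S)X, & \dot b&=\tfrac12wG-mb,\label{sys}\\
\dot w&=2w(1+S-m), & \dot S&=(2-m)S+\tfrac12S^2-2b^2-\tfrac32p^2,\nonumber
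\end{align}
where $P$ is eliminated by the constraint
\begin{equation}\label{con}
w(2W-2P-G)=2S+\tfrac12S^2-2b^2-\tfrac32p^2.
\end{equation}
This is an analytic autonomous system in six variables. AdS$_4$ is the fixed point $w=1$, $S=2$, $\psi=p=X=b=0$. Its exponents are $-1,-2,-2,-3,-3,-4$, so it attracts all nearby orbits as $\tau\to\infty$.

An AdS$_2\times\mathbb{R}^2$ solution is a fixed point with $S=0$ and $w>0$. Equations \eqref{sys} and \eqref{con} then force $p=b=G=f=0$, $P=W$ and $w=1/(2W)$. The linearization is block triangular, with exponents
\begin{equation}\label{exps}
1,\quad 0,\quad \delta,\quad -1-\delta,\quad -1,\quad -2 .
\end{equation}
Here $\delta(\delta+1)=w\,\partial_\psi f$, and the derivative is taken after setting $P=W-G/2$. The exponent $1$ belongs to $S$ and the exponent $0$ to $X$.

The condition $G=0$ has two solutions. The first is $\psi=0$ with $X$ arbitrary. This is the line of metallic fixed points of \cite{DG2}, on which
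\begin{equation}
\delta(\delta+1)=\tfrac23(X-X_c),\qquad X_c=\tfrac12(1+3\gamma).
\end{equation}
The second is $X=0$ and $\psi=\psi_0\neq0$, where $\psi_0$ solves the usual attractor equation (see, e.g., \cite{BD}). Here it reads $\tanh\psi_0+\gamma\tanh3\psi_0=0$. We distinguish two cases.

\begin{itemize}
\item Case I: $-1<\gamma<-1/3$. All metallic fixed points have $\delta>0$. The attractor equation is solved by
\begin{equation}\label{psi0}
\sinh^2\psi_0=-\frac{1+3\gamma}{4(1+\gamma)},\qquad \cosh^23\psi_0=\frac{\gamma^2(3+\gamma)}{(1+\gamma)^3}.
\end{equation}
At this point $\delta(\delta+1)=-\frac13({\rm sech}^2\psi_0+3\gamma\,{\rm sech}^23\psi_0)$. Hence $\delta=-\vartheta$ with
\begin{equation}\label{theta}
\vartheta(1-\vartheta)=\frac{(1+\gamma)(1+3\gamma)}{3\gamma}.
\end{equation}
The right-hand side is positive and at most $\frac43-\frac2{\sqrt3}<\frac3{16}$, so $0<\vartheta<1/4$. The hairy fixed point therefore has one relevant mode and satisfies the BF bound. It is the critical point of this case.

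\item Case II: $\gamma>-1/3$, which combines cases II and III of \cite{Fu}. There is no hairy fixed point. The critical point is $\psi=0$, $X=X_c>0$, where $\delta=0$.
\end{itemize}

\section{Phase diagram}\label{sec3}

We call a zero-temperature solution with a nontrivial lattice a \emph{critical wall} if it tends to the critical point as $\tau\to-\infty$ and to AdS$_4$ as $\tau\to\infty$. Its IR behavior is governed by the flow on the center manifold.

In case I the center manifold is one-dimensional. On it $b=\frac12wG+O(X^2)$ and $S=O(X^2)$. The variable $j=X\sinh^2\psi_0/\cosh\psi_0$ then obeys
\begin{equation}\label{flowI}
\dot j=j^2+O(j^3).
\end{equation}
So the axion is marginally irrelevant, and the bifurcating solution behaves as
\begin{equation}
\psi\to\psi_0,\qquad e^{2V_1}\propto|\ln U|,\qquad e^{2V_2}\propto|\ln U|^{-1}\qquad(U\to0).
\end{equation}
It has a finite entropy density and an unbounded anisotropy. Because of the logarithms, it lies outside the power-law ansatz used in \cite{DG2}.

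In case II the center manifold is two-dimensional, with coordinates
\begin{equation}
\nu=\tfrac23(X-X_c),\qquad g=\sqrt{\tfrac23}\,X_c\,\psi .
\end{equation}
To second order, \eqref{sys} gives $p=wf=\nu\psi$, $b=\frac12wG=\frac12X_c\psi^2$ and $S=0$ on this manifold. The flow respects $\psi\to-\psi$, and the line $g=0$ consists of fixed points. Therefore
\begin{equation}\label{KT}
\dot g=g\,[\nu+O(\nu^2,g^2)],\qquad \dot\nu=g^2\,[1+O(\nu,g^2)].
\end{equation}
These are the Kosterlitz-Thouless (KT) equations. The lattice amplitude plays the role of the vortex fugacity, and the IR wave number that of the stiffness. The equation $d(g^2)/d\nu=2\nu+O(\nu^2,g^2)$ is nonsingular at the origin. We label its solutions by the value $-I$ of $g^2$ at $\nu=0$, so that
\begin{equation}\label{inv}
g^2=\nu^2-I+O(|\nu|^3+|\nu I|).
\end{equation}
Orbits with $I>0$ and $\nu>0$ end in the IR on a metal with $\delta=\sqrt I+O(I)$. Orbits with $I<0$ pass the critical point and move away from it. Critical walls have $I=0$.

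In both cases the critical walls form a one-parameter family, labelled by the amplitude of the mode with exponent $1$. They trace out a critical line in the $(\lambda,k)$ plane. Consider the linear perturbations of a critical wall that grow towards the IR more slowly than $e^{|\tau|/2}$. By \eqref{exps} they span a three-dimensional space. One of them shifts $\tau$, and one is \emph{tangent} to the family. The third is \emph{transverse}: it is the relevant mode in case I, and it changes $I$ in case II.

We call a QCP \emph{regular} if the tangent mode changes $\lambda$, and if the changes of $(\lambda,k)$ under the tangent and transverse modes are linearly independent. The critical line is then locally a graph $k_c(\lambda)$, and $k-k_c$ is a good tuning parameter. In case II this means
\begin{equation}\label{Ik}
I=a\,(k-k_c)+O\big((k-k_c)^2\big),\qquad a\neq0 .
\end{equation}
Appendix \ref{appC} proves the following statements.

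\begin{itemize}
\item Case I: for every $\gamma$ in this range, a critical line starts on the axis $k=0$. Unless $\gamma$ belongs to a discrete (possibly empty) set, all but isolated points of this line are regular.
\item Case II: for every $\gamma$ in this range, a critical line starts on the axis $\lambda=0$, with
\begin{equation}\label{kc}
k_c=\sqrt{\frac{1+3\gamma}{24}}\Big[1+\frac{3\lambda}{\sqrt2\,\varphi_\infty}+O(\lambda^2)\Big].
\end{equation}
The constant $\varphi_\infty>1$ is fixed by the linear equation \eqref{lin}. All but isolated points of this line are regular.
\end{itemize}

This agrees with the phase diagrams of \cite{Fu}, in which the transition persists to small $\lambda$ for $\gamma=-1/6$ but not for $\gamma=-2/3$.

\section{The scaling behaviors of the butterfly velocity}\label{sec4}

Fix $\lambda$ at a regular QCP and let $\ell=\ln(1/T)\to\infty$. A cold black hole near this QCP has three regions. Near the horizon it is close to the AdS$_2$ black hole $U=2W(r^2-r_h^2)$. Next comes a throat of length $L=\ell+O(1)$ in $\tau$. Outside the throat it is close to the critical wall.

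Appendix \ref{appB} constructs these solutions. It shows that two rules fix their horizon data, up to errors that are positive powers of $T$. First, the slow variables are carried through the throat by \eqref{flowI} or \eqref{KT}. Second, $\epsilon$ is tuned so that the growing mode $S\propto e^\tau$ is absent, that is, the orbit lies on the center-stable manifold.

The second rule makes $\epsilon$ a smooth function of $(\psi_h,X_h)$. Its Taylor coefficients follow from perturbation theory about the AdS$_2$ black hole. Since $S\propto r(\ln\cA)'$ at large $r$, the rule requires $(\ln\cA)'\to0$ at each order. Integrating \eqref{ray}, we find at the first nonvanishing order
\begin{equation}\label{sum}
\epsilon=4Wr_h\int_{r_h}^\infty\Big[\tfrac12(V_2'-V_1')^2+\tfrac32\psi'^2\Big]dr .
\end{equation}
Thus $1/v_B^2$ measures the squared speed of the RG flow at the thermal scale.

We begin with case II and expand in the horizon values of $\nu$ and $g$. At first order $\psi$ and $X$ are independent of $r$. At second order the sources $G=6X_c\psi^2$ and $f=6\nu\psi$ are constants, and $W=3$. The regular solutions of \eqref{eom} are
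\begin{equation}
V_2'-V_1'=\frac{G}{6(r+r_h)},\qquad \psi'=\frac{f}{6(r+r_h)} .
\end{equation}
Equation \eqref{sum} gives, up to terms of fifth order,
\begin{equation}\label{epsII}
\epsilon=\frac{G^2+3f^2}{12}=\frac{27\,g^2(g^2+2\nu^2)}{(1+3\gamma)^2}.
\end{equation}

To find $\nu$ and $g$ at the horizon, we integrate the second equation in \eqref{KT} along the throat. It ends at some fixed $\nu_1>0$. Take $IL^2$ in a compact subset of $(-\pi^2,\infty)$. On the range of integration $\nu^2-I$ is then comparable to $\nu^2+|I|$, so the correction in \eqref{inv} has relative size $O(\nu)$. Hence
\begin{equation}\label{Lint}
L=\int_{\nu}^{\nu_1}\frac{d\nu'}{g^2[1+O(\nu',g^2)]}=\int_\nu^\infty\frac{d\nu'}{\nu'^2-I}+O(\ln L).
\end{equation}
Differentiating under the integral gives the same error for derivatives with respect to $IL^2$. With
\begin{equation}
s=u^2=a\,(k-k_c)\,\ell^2,
\end{equation}
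the solution is $\ell\nu=u\coth u$ and $\ell g=u/\sinh u$, up to $O(\ln\ell/\ell)$. Inserting this into \eqref{epsII} and \eqref{obs}, we obtain
\begin{equation}\label{resII}
\boxed{\begin{aligned}
v_B&=\frac{2\pi T}{9k}\,(1+3\gamma)^{3/2}\,\ell^2\,\cV(s),\qquad
\cV(s)=\frac{\sinh^2u}{u^2}\sqrt{\frac{3}{2+\cosh2u}},\\
\sigma&=\frac{(1+3\gamma)^2}{12\sqrt3}\,\frac{\rho}{k^2}\,\ell^2\,\frac{\sinh^2u}{u^2}.
\end{aligned}}
\end{equation}
The relative errors are $O(\ln\ell/\ell)$, uniformly for $s$ in compact subsets of $(-\pi^2,\infty)$. The same bound holds for their first two derivatives in $s$. For $s<0$, $u$ is imaginary and the functions are trigonometric. At the QCP $s=0$, and the amplitudes contain no undetermined constant.

The scaling functions do not depend on the details of \eqref{action}. Suppose the scalar kinetic term is $-\frac c2[(\partial\psi)^2+Y(\partial\chi)^2]$ with $Y=Y_2\psi^2+\dots$, the potential and $Z$ are even in $\psi$, and $X_c>0$. Then $f\simeq Y_2(X-X_c)\psi$ and $G\simeq\frac c2Y_2X_c\psi^2$. The variables $\nu=Y_2(X-X_c)/2W$ and $g=\sqrt{c/2}\,Y_2X_c\psi/2W$ again obey \eqref{KT}. Moreover $\epsilon\propto G^2+cf^2\propto g^2(g^2+2\nu^2)$. So the same functions of $s$ describe any regular QCP of this type in the Q-lattice model of \cite{DG1,LLW}.

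We now turn to case I. At first order $X$ is independent of $r$, $G=2Wj$, and the scalar equation is a Legendre equation with a constant source. The regular solution is
\begin{equation}\label{firstI}
V_2'-V_1'=\frac{j}{r+r_h},\qquad \psi=\psi_0+\psi_1X+\eta\,\mathsf P_{-\vartheta}(r/r_h).
\end{equation}
Here $\mathsf P$ is the Legendre function, $\psi_1=-\partial_Xf/\partial_\psi f$ is evaluated after setting $P=W-G/2$, and $\eta$ is the relevant coupling at the horizon. Up to terms of third order, \eqref{sum} gives
\begin{equation}
\epsilon=W\,(j^2+J\eta^2),\qquad J=6\int_1^\infty\mathsf P_{-\vartheta}'(\xi)^2\,d\xi\in(0,\infty).
\end{equation}
By \eqref{flowI}, $j=1/\ell+O(\ln\ell/\ell^2)$ at the horizon. For $\eta=O(1/\ell)$, Appendix \ref{appB} shows that
\begin{equation}\label{keta}
k-k_c=C\,T^\vartheta\ell^{\,q}\,[\eta+o(1/\ell)],\qquad C\neq0 .
\end{equation}
The constant $q$ depends only on $\gamma$, and we do not need its value. Let $\zeta=(k-k_c)/\Gamma$ with $\Gamma=|C|J^{-1/2}T^\vartheta\ell^{\,q-1}$. Then \eqref{obs} yields
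\begin{equation}\label{resI}
\boxed{\;v_B=\frac{2\pi T}{k\sinh\psi_0}\sqrt{\frac{2\ell}{3}}\;\frac1{\sqrt{1+\zeta^2}},\qquad
\sigma=\frac{\rho}{k^2}\,\frac{\sqrt{Z(\psi_0)\cosh\psi_0}}{2\sqrt3\,\sinh^2\psi_0}.\;}
\end{equation}
The relative errors are $o(1)$, uniformly for bounded $\zeta$. By \eqref{psi0}, the critical value of $\sigma k^2/\rho$ is finite and depends only on $\gamma$.

\section{Diagnosing the QPT by butterfly velocity}\label{sec5}

In case I, \eqref{resI} shows that $v_B$ has a peak of width $\Gamma$, and that its distance from the QCP is $o(\Gamma)$. This confirms the first half of the conjecture of \cite{Fu}, and supplies the shape of the peak and its rate of convergence. Near its top the peak has the quadratic form found for other fixed points in \cite{LX}. Its height is finite only because of the marginally irrelevant axion. The crossover temperature scales as $|k-k_c|^{1/\vartheta}$, up to logarithms. For the value $\gamma=-2/3$ used in \cite{Fu}, we have
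\begin{equation}
\frac1\vartheta=3+\sqrt3,\qquad v_B(k_c)\simeq\frac{4\sqrt2\,\pi}{3}\,\frac{T}{k_c}\sqrt{\ln\frac1T}.
\end{equation}

In case II, we use the partial fraction expansion of $1/\sinh^2u$ to write
\begin{equation}\label{pf}
\frac1{\cV^2}=\frac{u^4}{6}\frac{d^2}{du^2}\frac1{\sinh^2u}=\sum_{n\in\mathbb Z}\frac{u^4}{(u-i\pi n)^4}=1+\frac{s^2}{45}-\frac{4s^3}{189}+\dots
\end{equation}
The term linear in $s$ is absent, so $\cV=1-s^2/90+\dots$ has a nondegenerate maximum at $s=0$. By the error bounds below \eqref{resII}, at sufficiently low temperature $v_B$ itself has a local maximum at
\begin{equation}
k-k_c=O(\ln\ell/\ell^3).
\end{equation}
A local maximum of $v_B$ at the QCP is therefore common to both mechanisms and does not distinguish them. In case II it is very shallow: on the metallic side $\cV$ dips by less than half a percent before it rises again. At $T=10^{-7}$ we have only $\ell\approx16$, and the corrections can easily hide it. There is thus no conflict with the monotonic curves reported in \cite{Fu}.

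The derivative $\partial_kv_B$ also has a feature in case II. For $s=-\theta^2$, the terms $\pm n$ in \eqref{pf} combine to $\theta^4[(\pi n-\theta)^{-4}+(\pi n+\theta)^{-4}]$, which increases on $0<\theta<\pi$. Hence $\cV'>0$ on $(-\pi^2,0)$. Since $\cV'$ vanishes at both ends, it is maximal at an interior point $s_*$, and the explicit formula gives $s_*\approx-2.7$. So $\partial_kv_B$ has a local extremum of size $T\ell^4$ at
\begin{equation}
k-k_c\simeq\frac{s_*}{a\,\ell^2}.
\end{equation}
It does converge to the QCP, as conjectured, but only logarithmically, and more slowly than the maximum of $v_B$. It is also not the largest slope. A fixed small distance inside the metal, $v_B\sim T^{1-\delta}$ \cite{BD}. By the mean value theorem, $|\partial_kv_B|$ must then reach values of at least this order, far above $T\ell^4$.

Equation \eqref{resII} also calibrates the criterion $\partial_T\sigma=0$, which is commonly used to locate the transition. At the QCP itself $\sigma\propto\ell^2$ diverges, so the criterion is not met there. For $I<0$ we have $\sigma\propto\sin^2(\sqrt{|I|}\,\ell)$, which is maximal at a temperature $T_*$ given by
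\begin{equation}\label{Tstar}
\ln\frac1{T_*}\simeq\frac{\pi}{2\sqrt{a\,(k_c-k)}} .
\end{equation}
This is the essential singularity of the KT class, and it makes precise the infinite-order transition anticipated in \cite{DH}. It corresponds to $s=-\pi^2/4\approx-2.5$, which is close to $s_*$. At a given temperature, the extremum of $\partial_kv_B$ therefore lies much closer to the line $\partial_T\sigma=0$ than either does to the QCP.

Nothing in \eqref{resII} changes at $\gamma=3$. The metal-metal transition on the critical line \eqref{kc} with $\gamma>3$ thus belongs to the same class as the MIT for $-1/3<\gamma<3$. On the side $I<0$, the conductivity decreases on cooling below $T_*$, by a factor that grows without bound as $k\to k_c$. So close to the QCP, the novel metal of \cite{DG2,Fu} can only be reached through a regime that looks insulating.

\section{Conclusion and discussion}\label{sec6}

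We have determined the critical behavior of the EMDA model at its regular QCPs. For $\gamma>-1/3$ the transition is of KT type, with $\sigma\propto\ln^2T$ and $v_B\propto T\ln^2T$ at the QCP. For $-1<\gamma<-1/3$ it is controlled by the hairy fixed point \eqref{psi0} with exponent \eqref{theta}. There $\sigma$ is finite and $v_B\propto T\sqrt{|\ln T|}$. In both classes $v_B$ has a local maximum at the QCP. What distinguishes the two mechanisms is the width of the critical region, which is a power of $T$ in one class and $1/\ln^2T$ in the other.

These results have some limitations. They are asymptotic statements in classical gravity within the ansatz \eqref{ansatz}. We have not examined whether another branch of solutions, or an instability outside the ansatz, preempts the transition. We have not proved that the critical lines extend to every $\lambda$, nor excluded that a particular point, such as $\lambda=2$, is one of the exceptional ones. We also do not follow the flow from the critical region to the hyperscaling violating ground state, for which the evidence remains that of \cite{DG2,Fu}.

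It would be interesting to study the value $\gamma=-1/3$, where the two critical points merge, and to add a second axion. Computing the $1/\ell$ corrections to \eqref{resII} would allow a quantitative comparison with numerical solutions at accessible temperatures.

\appendix
\section{Equations of motion}\label{appA}

The action \eqref{action} gives $\nabla_\mu(ZF^{\mu\nu})=0$ and
\begin{align}
R_{\mu\nu}&=\tfrac32\partial_\mu\psi\partial_\nu\psi+6\sinh^2\psi\,\partial_\mu\chi\partial_\nu\chi-Wg_{\mu\nu}+\tfrac Z2\big(F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14g_{\mu\nu}F^2\big),\\
3\Box\psi&=-6\sinh\psi+6\sinh2\psi\,(\partial\chi)^2+\tfrac14Z_{,\psi}F^2 .
\end{align}
The axion equation holds identically for \eqref{ansatz}. For this ansatz $ZF^2=-8P$, and
\begin{gather}
R^t{}_t=-\Box\tau,\qquad R^x{}_x=-\Box V_1,\qquad R^y{}_y=-\Box V_2,\nonumber\\
R^r{}_r-R^t{}_t=-U\big[(\ln\cA)''+V_1'^2+V_2'^2\big].
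\end{gather}
These give \eqref{eom} and \eqref{ray}, and the $rr$ component of the Einstein tensor gives \eqref{con}. For any function $h$ of $\tau$,
\begin{equation}
w\,\Box h=\ddot h+\Big(1+S-\frac{\dot w}{2w}\Big)\dot h .
\end{equation}
Taking $h=\tau$ shows that the bracket equals $m$, and \eqref{sys} follows. Finally, $\Box(\tau-V_2)=2P$ integrates to
\begin{equation}\label{noether}
\hat\rho A_t=\cA\,(U'-2UV_2')-4\pi\hat T\cA_h .
\end{equation}

\section{Black holes with a long throat}\label{appB}

We use two standard results on dynamical systems. First, near a fixed point of a smooth vector field there are coordinates $(x_s,z,x_u)$, of any prescribed finite smoothness, along the stable, center and unstable directions, in which \cite{Fenichel}
\begin{equation}\label{nf}
\dot x_s=M_sx_s,\qquad \dot x_u=M_ux_u,\qquad \dot z=\beta(z)+M_c\,x_sx_u .
\end{equation}
The coefficients $M$ depend on all the coordinates, and $\dot z=\beta(z)$ is the flow on the center manifold.

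Second, we use Deng's lemma \cite{Deng,Schecter}. Let $\bar z(\tau)$, $0\le\tau\le L$, be an orbit of $\beta$ that stays in a sufficiently small neighborhood of the fixed point. For small given $x_s(0)$ and $x_u(L)$, there is a unique solution of \eqref{nf} near the fixed point with these values and with $z(L)=\bar z(L)$. For some $\kappa>0$ it obeys
\begin{equation}\label{deng}
x_s=O(e^{-\kappa\tau}),\qquad x_u=O(e^{-\kappa(L-\tau)}),\qquad z-\bar z=O(e^{-\kappa L}),
\end{equation}
uniformly in $L$. The same bounds hold for derivatives, up to a fixed order, with respect to $L$ and the boundary data. In our problem $x_u$ is one-dimensional, and $z$ is $j$ in case I and $(\nu,g)$ in case II.

\emph{The entrance.} The AdS$_2$ black hole obeys $\dot w=2w(1-2Ww)$ and flows into the critical point. We place $\tau=0$ on a section $w={\rm const}$ close to that point. Solutions with nearby horizon data also cross this section, and they depend analytically on $(\psi_h,X_h,\epsilon)$.

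At linear order, a change of $\epsilon$ produces $S\propto e^\tau$ and so changes $x_u(0)$. Changes of $\psi_h$ and $X_h$ leave $x_u(0)$ zero, and they give $z(0)$ equal to the horizon value of $z$. By the implicit function theorem, we can therefore choose the horizon data so that they match the solution of Deng's lemma. In case I the parameter $\eta$ remains free. By \eqref{deng}, $x_u(0)=O(e^{-\kappa L})$ and $z(0)=\bar z(0)+O(e^{-\kappa L})$. These are the two rules of section \ref{sec4}. The quadratic difference between $z(0)$ and the horizon values is within the errors stated there.

\emph{The exit.} We place $\tau=L$ on a section $\nu=\nu_1$, or $j=j_1$, through the critical wall. There $x_s=O(e^{-\kappa L})$, so the solution is close to the wall and continues to the attractor AdS$_4$. The boundary data
\begin{equation}
\hat\lambda=\lim_{\tau\to\infty}e^\tau\psi,\qquad \hat k^2=\lim_{\tau\to\infty}e^{2\tau}X,\qquad \hat\rho^2=4\lim_{\tau\to\infty}e^{4\tau}P
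\end{equation}
are smooth functions of the exit point, up to the overall scale set by the origin of $\tau$. By \eqref{noether} the same is true of $\mu$, up to a term $O(\hat T)$.

The temperature is $\hat T=\lim_{\tau\to-\infty}e^\tau/(2\pi\sqrt w)$. Hence $T$ equals $e^{-L}$ times a smooth positive function of the entrance and exit data, and $L=\ell+O(1)$. In case II, regularity says that $(I,x_u(L))\mapsto(\lambda,k)$ is locally invertible at $x_s=0$. By \eqref{deng} it remains so for large $L$. We thus obtain one such black hole for each $(\lambda,k,T)$ in the scaling region, and \eqref{Ik} holds up to $O(e^{-\kappa L})$. In case I, regularity lets us solve for $x_u(L)$ and $L$ at given $\lambda$ and $T$. This leaves a curve of black holes parametrized by $\eta$.

\emph{Derivation of \eqref{keta}.} In case I, split $x_s=(x_1,x_2)$, where $x_1$ has exponent $-\vartheta$ and $x_2$ contains the exponents $-1+\vartheta,-1,-2$. The strong stable fibers of the center manifold form a smooth invariant manifold \cite{Fenichel}, which we straighten to $x_1=x_u=0$. Then
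\begin{equation}
\dot x_1=M_{11}x_1+O(x_u)\,x_2,\qquad \dot x_2=M_{22}x_2+M_{21}x_1 .
\end{equation}
Here $M_{21}$ is small, and $M_{11}=-\vartheta+qj+O(j^2,x_s,x_u)$, which defines $q$. Let $\Lambda(\tau)=\exp\int_0^\tau M_{11}d\tau'$. Equations \eqref{flowI} and \eqref{deng} give $\Lambda(L)\propto e^{-\vartheta L}L^q\,[1+o(1)]$.

We regard these equations as a linear system for $x_s/\Lambda$ along the known solution. Since $1-2\vartheta>1/2$, the contribution of $x_2(0)$ to $x_2/\Lambda$ decays as $e^{-\tau/2}$. It feeds into $x_1/\Lambda$ only through $x_u=O(e^{-(L-\tau)/2})$, so its total effect at the exit is $O(e^{-L/4})$. The contribution of $x_1(0)$ to $x_1/\Lambda$ is constant up to $O(e^{-(L-\tau)/2})$. At fixed $L-\tau$, the coefficients of the system converge to those of the critical wall as $L\to\infty$. Therefore
\begin{equation}
x_s(L)=\Lambda(L)\big[x_1(0)\,(\mathbf e+o(1))+O(e^{-L/4})\big],
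\end{equation}
where $\mathbf e$ is the transverse mode of the wall at the exit.

At large $\xi$, $\mathsf P_{-\vartheta}(\xi)$ is a nonzero multiple of $\xi^{-\vartheta}$, while the terms proportional to $X$ in \eqref{firstI} contain no such mode. Hence $x_1(0)=c_1\eta+O(\ell^{-2})$ with $c_1\neq0$. Up to $O(T)$, $k-k_c(\lambda)$ is a smooth function of the exit point that vanishes at $x_s=0$. By regularity, its derivative along $\mathbf e$ is nonzero. This proves \eqref{keta}.

\section{Existence and regularity of the critical lines}\label{appC}

\emph{Case II at small $\lambda$.} The extremal Reissner-Nordstr\"om (RN) solution has $U=r^2-4/r+3/r^2$, $\cA=r^2$, $P=3/r^4$ and $\mu=\sqrt{12}$. For $X=X_c/r^2$ and $\psi=\varphi/r$, the linearized scalar equation becomes
\begin{equation}\label{lin}
(U\varphi')'=\frac{2(r-1)\,[(1+3\gamma)r+3(1+\gamma)]}{r^4}\,\varphi .
\end{equation}
For $\gamma\ge-1/3$ the coefficient on the right is positive at $r>1$. The regular solution with $\varphi(1)=1$ therefore increases, and it has a finite limit $\varphi_\infty>1$.

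We label the nearby orbits of the center-unstable manifold by their center coordinates $(\psi,X)$ on a section $x_u={\rm const}$. To leading order they have $\lambda=\varphi_\infty\psi/\sqrt{12}$ and $k=\sqrt{X/12}$, so this map is locally invertible. The separatrix $\nu=g+O(g^2)$ is mapped to \eqref{kc}. Along it $\lambda$ varies, and $I$ has a nonzero gradient for $g>0$. Hence all QCPs with small $\lambda>0$ are regular.

\emph{Case I at $k=0$.} Follow the unstable manifold of the hairy fixed point in the direction $S>0$. On it $X=b=0$. We use $v=V_1-V_{1h}$ as the coordinate and put $H=UV_1'^2$, $\pi_\psi=d\psi/dv$ and $E=W-P$. Equations \eqref{eom} and \eqref{con} become
\begin{equation}\label{iso}
H\frac{d\pi_\psi}{dv}+E\pi_\psi=f=-\tfrac23\,\partial_\psi E\big|_v,\qquad
\frac{dH}{dv}+\big(3+\tfrac34\pi_\psi^2\big)H=E .
\end{equation}
The product $ZW$ has its global minimum at $\pm\psi_0$. Thus $P\le We^{-4v}$ and $E\ge W(1-e^{-4v})>0$. The function $K=E+\frac34H\pi_\psi^2$ obeys
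\begin{equation}
\frac{dK}{dv}=4P-\tfrac34\pi_\psi^2\big[E+(3+\tfrac34\pi_\psi^2)H\big].
\end{equation}
Using $P\le K/(e^{4v}-1)$, we get
\begin{equation}
\frac{d}{dv}\,\frac{K}{1-e^{-4v}}\le-\tfrac94\pi_\psi^2 .
\end{equation}
Since $W\le K/(1-e^{-4v})$, $\psi$ is bounded and $\int\pi_\psi^2\,dv$ is finite. For $v$ away from zero, the first equation in \eqref{iso} then bounds $\pi_\psi$, and the second bounds $H$ above and away from zero.

The solution therefore exists for all $v$, and the first two derivatives of $\pi_\psi$ are bounded. It follows that $\pi_\psi\to0$ and $d\pi_\psi/dv\to0$, so $f\to0$. As $P\to0$, this gives $\psi\to0$ and $H\to1$, and the solution reaches AdS$_4$. Because AdS$_4$ is an attractor, the neighboring orbits of the center-unstable manifold with $X>0$ reach it too. They are critical walls with small $k>0$.

At $k=0$ the tangent mode changes $k^2$ and the transverse mode does not. So the QCPs at small $k$ are regular provided both modes change $\lambda$. The wall at $k=0$ lies on a one-dimensional unstable manifold and depends analytically on $\gamma$. The two modes are Frobenius solutions in $e^\tau$ with exponents $0$ and $-\vartheta$, so the two changes of $\lambda$ are analytic in $\gamma$.

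As $\gamma\to-1/3$, the wall tends to extremal RN. Both eigenvectors turn into the $\psi$ direction, the tangent one because $\psi_1\simeq3/(8\psi_0)\to\infty$. Both modes then tend to the solution of \eqref{lin}, which changes $\lambda$. Hence neither analytic function vanishes identically, and their zeros form a discrete set.

\emph{Continuation along the critical line.} Fix a critical wall in either case. The neighboring critical walls share its orbit on the center manifold. After a shift of $\tau$, they differ from it by $O(e^{\tau/2})$ as $\tau\to-\infty$. On functions with this decay, the linearization of \eqref{sys} is onto and has a one-dimensional kernel. This is because exactly one exponent in \eqref{exps} exceeds $1/2$ and none equals it. By the analytic implicit function theorem, the walls and their tangent modes depend analytically on one parameter.

The transverse mode of a neighboring wall is that of the fixed wall plus a correction. The correction solves a linear equation whose source is $O(e^{\tau/4})$, since $\vartheta<1/4$. The same argument with this weight shows that it is analytic as well. The boundary data are uniformly convergent limits and integrals of the solution, so they too are analytic.

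Regularity is thus the nonvanishing of two analytic functions along the critical line. We have shown that they are nonzero near its starting point, in case I for $\gamma$ outside a discrete set. They can therefore vanish only at isolated points.

\end{document}
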